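\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Og}{\mathbf O}
\newcommand{\Tn}{\mathbf T_n}
\newcommand{\Cl}{\mathbf C_0^+}
\newcommand{\vv}{\mathbf v}
\newcommand{\dsum}{\sideset{}{^*}\sum}
\DeclareMathOperator{\diam}{diam}

\title{On the hyperscaling relation for the free energy\\ in two-dimensional Ising percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For percolation in the high-temperature Ising model on the square lattice, Higuchi, Takei and Zhang obtained every scaling relation but one, $\alpha=2-2\nu$. We prove the inequality $\alpha\le 2-2\nu$. It follows from a bound on all derivatives of the number $\kappa$ of clusters per site, which needs no power law assumption. The function $\kappa$ is the moment of order $-1$ of the cluster size, and we show that the hyperscaling exponent is attained by the moments of all nearby orders $t\ne-1$. It is also attained by $\kappa$ with a logarithmic weight, and in the sense of finite-size scaling. The lower bound for $\kappa$ itself is not proved.
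\end{abstract}

\tableofcontents

\section{Introduction}

Fix a temperature $T>T_c$, and let $\mu_h$ be the Gibbs measure of the Ising model on $\mathbf Z^2$ with external field $h$. We follow the terminology of \cite{HTZ}. Thus a $(+)$-path is a nearest-neighbor path of $+$ spins, a $(-*)$-path is a path of $-$ spins which may take diagonal steps, and $\Cl$ is the $(+)$-cluster of the origin $\Og$. The threshold for $(+)$-percolation is denoted by $h_c$, and $\mu_{\rm cr}=\mu_{h_c}$. Let $S(n)=[-n,n]^2$, and let $A^+(n,n)$ be the event that $S(n)$ has a horizontal $(+)$-crossing. We shall work with the following quantities.
\begin{itemize}
\item Correlation length: for the small constant $\varepsilon_0$ of \cite{HTZ}, $L=L(h)$ is the first $n$ at which $\mu_h(A^+(n,n))$ is at most $\varepsilon_0$ (if $h<h_c$) or at least $1-\varepsilon_0$ (if $h>h_c$). We put $L(h_c)=\infty$.
\item Arm probabilities:
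\[ \pi_1(n)=\mu_{\rm cr}\bigl(\Og\overset{+}{\leftrightarrow}\partial S(n)\bigr),\qquad \pi_4(n)=\mu_{\rm cr}\bigl(\Og\mbox{ is pivotal for }A^+(n,n)\bigr), \]
together with $s(n)=n^2\pi_1(n)$ and $w(n)=n^2\pi_4(n)$.
\item Moments of the cluster size, and number of clusters per site:
\[ M_t(h)=\sum_{n\ge1}n^t\mu_h(\#\Cl=n),\qquad \kappa(h)=M_{-1}(h). \]
\end{itemize}
Throughout, $h$ lies in a small interval $I=[h_-,h_+]$ with $h_-<h_c<h_+$. By \cite{HTZ}, there is $\zeta>0$ such that
\begin{equation}\label{zeta}
w(R)\ge c\,(R/r)^{\zeta}\,w(r)\qquad(1\le r\le R),
\end{equation}
and we fix any such $\zeta$. The power law assumptions are
\[ \mbox{(P1)}\ \ \pi_1(n)\asymp n^{-1/\delta_{\rm r}},\qquad\qquad \mbox{(P4)}\ \ \pi_4(n)\asymp n^{-2+1/\nu}. \]
Under (P4) we may take $\zeta=1/\nu$, and $L\asymp|h-h_c|^{-\nu}$. Under both, $s(L)\asymp|h-h_c|^{-\Delta}$ with $\Delta=2\nu\delta/(\delta+1)$ and $\delta=2\delta_{\rm r}-1$.

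Kesten \cite{K87} derived the scaling relations of independent percolation from such assumptions, and Higuchi, Takei and Zhang \cite{HTZ} did so for the present model. Neither paper treats the conjecture
\begin{equation}\label{conj}
|\kappa^{(k)}(h)|\asymp|h-h_c|^{2-\alpha-k}\quad\mbox{with}\quad\alpha=2-2\nu .
\end{equation}
Here $k>2\nu$, so that the predicted value $\nu=4/3$ allows the customary choice $k=3$.

Some results on (\ref{conj}) exist for other models. For planar independent percolation, Kesten \cite[Chapter 9]{K82} showed that $\kappa$ is twice continuously differentiable. Nguyen \cite{N88} obtained the exponent $2\nu$ for a substitute for the singular part of $\kappa$, rather than for its derivatives. On the triangular lattice, where the exponents are known, the preprint \cite{Z} announces the upper bound for $\kappa'''$ and a lower bound along a sequence; we do not use it. For the random-cluster model, Duminil-Copin and Manolescu \cite{DM} estimate the second derivative of the free energy, which determines $\alpha$ when that derivative diverges. For Ising percolation we know of no earlier bound on the derivatives of $\kappa$ near $h_c$.

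Our first theorem gives one half of (\ref{conj}). The symbol $\sum^*$ denotes a sum over $\ell\in\{1,2,4,\dots\}$.

\begin{Theorem}\label{T1}
(i) The function $\kappa$ is infinitely differentiable on $I\setminus\{h_c\}$, and for every $k\ge1$,
\[ |\kappa^{(k)}(h)|\le C_k\dsum_{\ell\le L}\ell^{-2}w(\ell)^k . \]
If $k\zeta>2$, the right hand side is of order $L^{-2}|h-h_c|^{-k}$.

\noindent(ii) $\kappa$ is twice differentiable on all of $I$, and $\kappa''$ is H\"older continuous.

\noindent(iii) Assume (P4). Then $\nu>1$, and $|\kappa^{(k)}(h)|\le C_k|h-h_c|^{2\nu-k}$ for $k>2\nu$. In particular $\alpha\le2-2\nu$ whenever $\alpha$ exists. If $2\nu$ is not an integer, then $\kappa$ is the sum of a polynomial and a term $O(|h-h_c|^{2\nu})$.
\end{Theorem}

The second theorem is two-sided, and it also needs no power law assumption.

\begin{Theorem}\label{T2}
Let $k\zeta>2$, and let $h$ tend to $h_c$ from a fixed side. For every $t>-k\zeta/2$,
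\begin{equation}\label{ratio}
\limsup_{h\to h_c}\frac{|M_t^{(k)}(h)|}{L^{-2}\,s(L)^{t+1}\,|h-h_c|^{-k}}<\infty .
\end{equation}
This $\limsup$ is strictly positive for all $t$ outside a set having no accumulation point in $(-k\zeta/2,\infty)$. In particular it is positive and finite for all $t\ne-1$ sufficiently close to $-1$.
\end{Theorem}

Under (P1) and (P4) the denominator in (\ref{ratio}) is of order $|h-h_c|^{2\nu-(t+1)\Delta-k}$. At $t=-1$ this is the order predicted by (\ref{conj}). The power weight can be reduced to a logarithmic one.

\begin{Corollary}\label{Cor}
Assume (P4), let $k>2\nu$, and let $h$ tend to $h_c$ from a fixed side. There is an integer $p\ge0$ such that $\kappa_{[p]}(h)=\sum_{n\ge1}n^{-1}(\log n)^p\mu_h(\#\Cl=n)$ satisfies
\[ \limsup_{h\to h_c}\frac{\log|\kappa_{[p]}^{(k)}(h)|}{-\log|h-h_c|}=k-2\nu . \]
\end{Corollary}

Finally, let $\kappa_n(h)$ be the expected number of $(+)$-clusters per site on the $n\times n$ torus, and put $\Lambda_k(n)=\max_{h\in I}|\kappa_n^{(k)}(h)|$. In finite-size scaling, $\alpha$ is defined by $\Lambda_k(n)\approx n^{(k-2+\alpha)/\nu}$. Under (P4), the next theorem forces $\alpha=2-2\nu$ for this definition.

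\begin{Theorem}\label{T3}
Let $k\zeta>2$. Then $\Lambda_k(n)\le Cn^{-2}w(n)^k$ for all $n$. For every $\eta>0$ there is $c>0$ such that, for all large $m$, we have $\Lambda_k(n)\ge cn^{-2}w(n)^k$ for all $n\in[m,2m]$ outside an interval of length $\eta m$.
\end{Theorem}

\begin{Remark}
These results fall short of (\ref{conj}). We do not prove that $t=-1$ is non-exceptional in Theorem \ref{T2}, or that $p=0$ in Corollary \ref{Cor}, or even that $\kappa$ is singular at $h_c$. Exceptional values do occur: for $h<h_c$, $M_0(h)=\mu_h(\omega(\Og)=+1)$ has bounded derivatives, so $t=0$ is exceptional on that side.
\end{Remark}

\section{Preliminaries}

Distances $d$ and diameters are taken in the $\ell^\infty$ metric, and non-integer radii are rounded down. We write $S(x,r)$ for the ball and $B(x;r,R)=\{y:r\le d(x,y)\le R\}$ for the annulus. The event $\mathcal B_4(x;r,R)$ says that two distinct $(+)$-clusters of this annulus cross it. By duality it implies four alternating arms. Constants $C,c,K$ may depend on $T$, on the order of differentiation and on the number of points involved, but not on $h$, on the volume, or on the ghost field.

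\subsection{Mixing property}

Let $\mu_h^n$ be the Gibbs measure on the torus $\Tn=(\mathbf Z/n\mathbf Z)^2$. Ding, Song and Sun \cite[Theorem 1.1]{DSS} proved that, on any finite graph, the influence of the spins in a set $U$ on the spin at $x$ is largest when the field is zero and no other spin is fixed. For $T>T_c$ that influence decays exponentially \cite[Corollary 1.6]{DSS}. Hence, for all real $h$, all disjoint sets $U,U'$ not containing $x$, and all spin values $\sigma,\tilde\sigma$ on $U$ and $\sigma'$ on $U'$,
\begin{equation}\label{mix}
\bigl|\mu_h^n[\omega(x)\mid\sigma,\sigma']-\mu_h^n[\omega(x)\mid\tilde\sigma,\sigma']\bigr|\le Ce^{-c\,d(x,U)} .
\end{equation}
Let $V\subset V'$ lie in a ball of radius $n/4$, and put $\Sigma=\sum_{x\in V}e^{-c\,d(x,V'^c)}$. Reveal the spins of $V$ one at a time, and use (\ref{mix}), the finite energy property and the Markov property. This gives, for $h\in I$ and $E\in\mathcal F_V$,
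\begin{equation}\label{rmix}
e^{-C\Sigma}\mu_h(E)\le\mu_h^n(E\mid\mathcal F_{V'^c})\le e^{C\Sigma}\mu_h(E),
\end{equation}
and the same with $\mu_h$ in place of $\mu_h^n$. The sum $\Sigma$ is bounded when $V=B(x;r,R)$ and $V'$ is its \emph{double} $B(x;r/2,2R)$. It is also bounded when $V=S(x,R)$ and $V'=S(x,2R)$.

\subsection{Correlation length and arm probabilities}

We call a path \emph{rare} if it is a $(+)$-path and $h<h_c$, or a $(-*)$-path and $h>h_c$.

\begin{Proposition}[\cite{HTZ}]\label{in}
Let $h\in I$ and $1\le r\le R$.
\begin{itemize}
\item[(a)] If $R\le L$, then $B(\Og;R,2R)$ contains a $(+)$-circuit around $\Og$ with $\mu_h$-probability at least $c$. Also $\mu_h(\Og\overset{+}{\leftrightarrow}\partial S(R))\asymp\pi_1(R)$, and $B(\Og;r,R)$ has a $(+)$-crossing with probability at most $C\pi_1(R)/\pi_1(r)$.
\item[(b)] If $R\le L$, then $\mu_h(\mathcal B_4(\Og;r,R))\le C\pi_4(R)/\pi_4(r)$, and each $x\in S(R/2)$ is pivotal for $A^+(R,R)$ with probability $\asymp\pi_4(R)$.
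\item[(c)] Besides (\ref{zeta}), we have $w(R)\le C(R/r)^2w(r)$, $\ cR/r\le s(R)/s(r)\le(R/r)^2$, and $\pi_1(R)\le CR^{-c}$.
\item[(d)] $|h-h_c|\,w(L)\asymp1$ for $h\ne h_c$.
\item[(e)] A rare path crosses $B(\Og;R,2R)$ with probability at most $Ce^{-cR/L}$.
\item[(f)] For $h\ne h_c$ all $M_t(h)$ are finite, and $M_2(h)\asymp L^{-2}s(L)^3$.
\end{itemize}
\end{Proposition}

We indicate where these facts are found in \cite{HTZ}. Item (a) is Lemma 2.6 and Theorem 10.1, combined with the FKG inequality. The bounds on $s$ and $\pi_1$ are Lemma 12.7 and Theorem 7.1. The bounds on $w$ and item (d) are in Lemma 5.6 and in Theorem 13.6 and its proof. Item (e) is Corollary 2.8 with a union bound over squares of side $L$, and (f) is Theorem 12.9. The second part of (b) is Lemma 13.1.

The first part of (b) is the quasi-multiplicativity given by the extension argument. Lemma 5.9 separates the inner ends of the four arms. The Connection lemma glues them to separated arms inside $S(r)$, as in Section 13.1, and Lemmas 5.6 and 13.1 then give the stated bound. (In Lemma 5.9 the outer ends land on prescribed sides of the square. Its proof modifies the arms only at their inner ends, and is unchanged when this prescription is dropped.)

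\section{Russo's formula of higher order}

For $V\subset\Tn$ let $\omega^V$ be $\omega$ with all spins in $V$ replaced by $-1$, and put $\nabla_Vf(\omega)=f(\omega)-f(\omega^V)$. These operators commute. The following lemma is a higher order counterpart of \cite[Theorem 8.2]{HTZ}, and it imposes no condition on $f$.

\begin{Lemma}\label{russo}
For every $k\ge1$ and every function $f$ of the spins on $\Tn$,
\[ \Bigl|\frac{d^k}{dh^k}\mu_h^n[f]\Bigr|\le C\sum_{j=1}^k\ \sum_{r_1,\dots,r_j\ge0}e^{-c\max_i r_i}\sum_{x_1,\dots,x_j\in\Tn}\mu_h^n\bigl[\,|\nabla_{S_1}\cdots\nabla_{S_j}f|\,\bigr], \]
where $S_i=S(x_i,r_i)$.
\end{Lemma}

\begin{proof}
$1^\circ)$ Put $m_{x,-1}=\omega(x)$ and $m_{x,r}=\mu_h^n[\omega(x)\mid\mathcal F_{S(x,r)^c}]$. With $\mathfrak K$ the Boltzmann constant, let
\[ \psi_{x,r}=(m_{x,r-1}-m_{x,r})/(\mathfrak KT)\qquad(r\ge0). \]
This function depends only on the spins in $S(x,r+1)$, and its conditional mean given $\mathcal F_{S(x,r)^c}$ is zero. The sum over $r$ telescopes to $(\omega(x)-\mu_h^n[\omega(x)])/(\mathfrak KT)$. Therefore, for any $F$ depending smoothly on $h$,
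\begin{equation}\label{step}
\frac d{dh}\mu_h^n[F]=\mu_h^n[\partial_hF]+\sum_{x,r}\mu_h^n[\psi_{x,r}F],\qquad
\mu_h^n[\psi_{x,r}F]=\mu_h^n[\psi_{x,r}\nabla_{S(x,r)}F].
\end{equation}

$2^\circ)$ By (\ref{mix}), $|\psi_{x,r}|\le Ce^{-cr}$ for all real $h$. The derivative $\partial_h^am_{x,r}$ is a multiple of the joint cumulant of $\omega(x)$ and $a$ copies of the magnetization of $S(x,r)$, so it is at most $C_a(r+1)^{2a}$. The Landau--Kolmogorov inequality $\|\phi^{(a)}\|_\infty^2\le C_a\|\phi\|_\infty\|\phi^{(2a)}\|_\infty$ on $\mathbf R$ now yields
\begin{equation}\label{psi}
|\partial_h^a\psi_{x,r}|\le C_ae^{-cr}\qquad(a\ge0).
\end{equation}

$3^\circ)$ Apply the first identity in (\ref{step}) $k$ times. Whenever a new box $S(x,r)$ misses the supports $S(x_l,r_l+1)$ of all earlier factors, apply the second identity as well. In that case $\nabla_{S(x,r)}$ commutes with those factors. We obtain a bounded number of sums, over $(x_i,r_i)_{i\le m}$ with $m\le k$, of terms
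\[ \mu_h^n\Bigl[\prod_{i\le m}\partial_h^{a_i}\psi_{x_i,r_i}\cdot\Bigl(\prod_{i\in J}\nabla_{S_i}\Bigr)f\Bigr]. \]
Here $J\ni1$ is the set of those $i$ for which $S_i$ misses $S(x_l,r_l+1)$ for all $l<i$. For $i\notin J$ there are at most $k(4\max_lr_l+3)^2$ choices of $x_i$ given the earlier points. By (\ref{psi}) we can sum out $(x_i,r_i)$ for all $i\notin J$, at the cost of a smaller $c$.
\end{proof}

\section{Summation argument}\label{s:sum}

In this section we sum arm probabilities over the positions of several points. Organizing such points by nested annuli is a familiar device; compare the annulus structures of \cite{GPS}.

Let $\vv=(v_1,\dots,v_q)$ be points of $\Tn$ with $v_1=\Og$. Of these, $j$ are declared \emph{plain} and $m=q-j$ are declared \emph{marked}. Fix a power of two $\ell_0$ and an integer $\xi\le L$, and put $a=16q$.

For dyadic $\ell\ge\ell_0$, partition the points into the classes generated by the relation $d(v,v')\le\ell$. Let $\ell_1<\dots<\ell_b$ be the dyadic scales at which this partition changes, and let $\mathcal P_i$ be the partition at scale $\ell_i$. Then $\mathcal P_b$ has one class. For $i<b$, the classes of $\mathcal P_i$ have diameter at most $q\ell_i$ and mutual distances larger than $\ell_{i+1}/2$. A class is called plain if all its points are plain, and marked otherwise. Let $p_i$ and $p_i'$ be the numbers of plain and marked classes of $\mathcal P_i$. Both are non-increasing in $i$.

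Whenever $i<b$ and $\ell_{i+1}\wedge\xi\ge4a^2\ell_i$, we attach to each class $P\in\mathcal P_i$ the annulus
\[ B\bigl(v_P;\ a\ell_i,\ (\ell_{i+1}\wedge\xi)/a\bigr), \]
where $v_P$ is the first point of $P$. Sites within distance $\ell_i$ of $P$ lie inside the double of this annulus, and sites within distance $\ell_i$ of another class lie outside it. The doubles of lower levels lie within distance $\ell_i$ of the points, and doubles of the same level are disjoint. Consequently all doubles are pairwise disjoint, they avoid the boxes $S(v,\ell_0)$ for $v\in\vv$, and they lie within distance $\xi$ of $\vv$.

Let $\mathcal H(\vv)$ be the event that all these annuli have a $(+)$-crossing, and that $\mathcal B_4$ occurs in those attached to plain classes. With $\bar\pi_e(\ell)=\pi_e(\ell\wedge\xi)$ for $e=1,4$, put
\[ W(\vv)=\prod_{i<b}\Bigl(\frac{\bar\pi_4(\ell_{i+1})}{\bar\pi_4(\ell_i)}\Bigr)^{p_i}\Bigl(\frac{\bar\pi_1(\ell_{i+1})}{\bar\pi_1(\ell_i)}\Bigr)^{p_i'},\qquad
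\Phi_{j,m}(\xi)=\dsum_{\ell\le\xi}\ell^{-2}w(\ell)^js(\ell)^m . \]

\begin{Lemma}\label{sum}
(i) Given the spins at distance larger than $\xi$ from $\vv$, the event $\mathcal H(\vv)$ has conditional $\mu_h^n$-probability at most $CW(\vv)$.

\noindent(ii) For every $\rho\ge1$,
\[ \sum_{\vv:\ \diam\vv\le\rho}W(\vv)\le C\,\ell_0^{4q}\,(1+\rho/\xi)^{2q}\,\Phi_{j,m}(\xi). \]
\end{Lemma}

\begin{proof}
(i) Apply (\ref{rmix}) and Proposition \ref{in} (a), (b) to one annulus after another. By Proposition \ref{in} (c), changing a radius by a bounded factor costs only a constant. For the same reason, the levels without annuli contribute to $W$ a factor bounded below.

(ii) The vectors with $b=0$ contribute at most $C\ell_0^{2q}$. Let $b\ge1$, so that $\ell_b\le2\rho$. Put $e_i=p_{i-1}-p_i$ and $e_i'=p_{i-1}'-p_i'$, and note that $e_i+e_i'\ge1$. Given the scales and the partitions, the points are joined by a tree with $e_i+e_i'$ edges of length at most $\ell_i$ for each $i\ge1$, the other edges having length at most $\ell_0$. So there are at most $C\ell_0^{2q}\prod_{i\ge1}\ell_i^{2(e_i+e_i')}$ such vectors.

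Write $\bar w(\ell)=\ell^2\bar\pi_4(\ell)$ and $\bar s(\ell)=\ell^2\bar\pi_1(\ell)$. Regroup the factors of $W$ by scale, and use $p_b+p_b'=1$ and $\bar\pi_e(\ell_0)\ge c\ell_0^{-2}$. The total weight of these vectors is then at most
\[ C\ell_0^{4q}\ \ell_b^{-2}\,\bar w(\ell_b)^{p_b}\,\bar s(\ell_b)^{p_b'}\prod_{i=1}^b\bar w(\ell_i)^{e_i}\,\bar s(\ell_i)^{e_i'} . \]
Both $\bar w$ and $\bar s$ grow at least geometrically along dyadic scales. The total exponents are $p_0\le j$ and $p_0'\le m$. Hence the sum over $\ell_1,\dots,\ell_{b-1}$ and over the partitions is at most $C\ell_0^{4q}\ell_b^{-2}\bar w(\ell_b)^j\bar s(\ell_b)^m$. For $\ell_b>\xi$ this equals $C\ell_0^{4q}(\ell_b/\xi)^{2q-2}\xi^{-2}w(\xi)^js(\xi)^m$. Summing over $\ell_b\le2\rho$ proves (ii).
\end{proof}

\section{Proof of Theorem \ref{T1}}

Let $N$ be the number of $(+)$-clusters of $\Tn$, so that $\kappa_n(h)=n^{-2}\mu_h^n[N]$.

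\begin{Lemma}\label{add}
Fix spins in an annulus for which $\mathcal B_4$ fails. Then $N$ is the sum of a function of the spins inside the annulus and a function of the spins outside it.
\end{Lemma}

\begin{proof}
Contract each $(+)$-cluster of the annulus to a vertex, and discard those which meet neither of its boundaries. The remaining graph of $+$ sites is the union of two graphs. One consists of the inside together with the clusters meeting the inner boundary, and the other is defined likewise from the outside. They share at most one vertex. So the number of components of the union is the sum of their numbers of components, minus the number of shared vertices.
\end{proof}

\begin{Proposition}\label{torus}
For $k\ge1$ and $h\in I$, we have $|\kappa_n^{(k)}(h)|\le C\,\Phi_{k,0}(L\wedge n)$.
\end{Proposition}

\begin{proof}
Apply Lemma \ref{russo} to $N$. By translation invariance, dividing by $n^2$ amounts to fixing $x_1=\Og$. Fix $j\le k$ and the radii, and let $\ell_0$ be the least power of two exceeding $\max r_i$. One spin flip changes $N$ by at most $3$, so $|\nabla_{S_1}\cdots\nabla_{S_j}N|\le C\ell_0^2$. Let $\mathcal N$ be the event that this difference is not zero, and put $\xi=L\wedge n$. In view of the factor $e^{-c\max r_i}$, it suffices to show
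\begin{equation}\label{goal}
\sum_{x_2,\dots,x_j}\mu_h^n(\mathcal N)\le C\ell_0^C\,\Phi_{j,0}(\xi).
\end{equation}

By Lemma \ref{add}, on $\mathcal N$ the event $\mathcal B_4$ occurs in every annulus which misses all the boxes and has a box on each side. Thus $\mathcal N\subset\mathcal H(\vv)$, where $\vv=(x_1,\dots,x_j)$ and all points are plain. Put $\rho_0=K(\xi+\ell_0)$ with $K$ large. By Lemma \ref{sum}, the vectors with $\diam\vv\le\rho_0$ contribute at most the right hand side of (\ref{goal}).

Next let $\rho/2<\diam\vv\le\rho$, where $\rho\in\{2\rho_0,4\rho_0,\dots\}$. This requires $n>\rho_0$, and so $\xi=L$. For one of the $j$ radii $R=32^{-i}\rho$, $1\le i\le j$, the annulus $B(\Og;R/4,4R)$ contains no point of $\vv$. Then $B(\Og;R,2R)$ separates the boxes, and its distance from $\vv$ exceeds $\xi+\ell_0$. On $\mathcal N$ it has four alternating arms, one of which is rare. By Proposition \ref{in} (e), (\ref{rmix}) and Lemma \ref{sum} (i),
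\[ \mu_h^n(\mathcal N)\le CW(\vv)e^{-c\rho/\xi}. \]
Now Lemma \ref{sum} (ii) gives (\ref{goal}), because $\sum_\rho(1+\rho/\xi)^{2j}e^{-c\rho/\xi}\le C$.
\end{proof}

\begin{Lemma}[cf. \cite{K87}, \cite{OS}]\label{four}
$w(n)\le Cn\,\pi_1(n)^{1/2}$.
\end{Lemma}

\begin{proof}
We work at $h_c$ on a torus much larger than $S(n)$. Let $X$ be the total magnetization and $A=A^+(n,n)$. Conditioning on all spins but $\omega(x)$ and using the FKG inequality, we see that ${\rm Cov}(1_A,\omega(x))$ is at least $c$ times the probability that $x$ is pivotal. By Proposition \ref{in} (b), ${\rm Cov}(1_A,X)\ge cw(n)$.

Reveal, one site at a time, the left side of $S(n)$ and the $(+)$-clusters of $S(n)$ attached to it, with their neighbors. This determines $A$. By Proposition \ref{in} (c), the number $\tau$ of revealed sites has mean at most $Cn\sum_{r\le2n}\pi_1(r)\le Cn^2\pi_1(n)$. Let $X_i$ be the conditional mean of $X$ after $i$ steps. By (\ref{mix}) this martingale has bounded increments. Hence
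\[ {\rm Cov}(1_A,X)={\rm Cov}(1_A,X_\tau)\le({\rm Var}\,X_\tau)^{1/2}\le C(E\tau)^{1/2}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) We have $\kappa_n(h)=\mu_h^n[(\#\Cl)^{-1}:\#\Cl>0]$, and the integrand is a uniform limit of local functions. So $\kappa_n\to\kappa$ pointwise. By Proposition \ref{torus} and the Arzel\`a--Ascoli theorem, all derivatives converge locally uniformly on $I\setminus\{h_c\}$, and the bound passes to the limit. If $k\zeta>2$, the terms of the sum grow geometrically. The sum is then of order $L^{-2}w(L)^k$, and Proposition \ref{in} (d) applies.

(ii) By Lemma \ref{four} and Proposition \ref{in} (c), there is $\varepsilon\in(0,1)$ with $w(\ell)^{2+\varepsilon}\le C\ell^2$. Hence $\Phi_{1,0}$ and $\Phi_{2,0}$ are bounded, and
\[ |\kappa_n'''(h)|\le C\dsum_{\ell\le L}w(\ell)^{1-\varepsilon}\le C|h-h_c|^{\varepsilon-1}. \]
So the functions $\kappa_n''$ are uniformly bounded and uniformly $\varepsilon$-H\"older on $I$.

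(iii) Lemma \ref{four} gives $\nu>1$, and the bound on $\kappa^{(k)}$ is (i) with $\zeta=1/\nu$. If $2\nu\notin\mathbf Z$, take $k=\lceil2\nu\rceil$. As in (ii), $\kappa^{(k-1)}$ exists on $I$ and is H\"older of order $2\nu-k+1$. Taylor's formula at $h_c$ finishes the proof.
\end{proof}

\begin{Remark}
Under (P1) and (P4), Lemma \ref{four} gives $\nu\ge(\delta+1)/\delta$. For independent percolation this inequality is due to Kesten \cite{K87}.
\end{Remark}

\section{Ghost field argument}

To reach the moments $M_t$ we use the classical ghost field (see \cite{AB}). For $g>0$, color each site \emph{green} with probability $\lambda=1-e^{-g}$, independently of the other sites and of the spins. We write $\mathbf P$ and $\mathbf E$ for the joint law and its expectation. Put
\[ \ell_g=\min\{\ell\ge1:\lambda s(\ell)\ge1\},\qquad\xi=L\wedge\ell_g . \]
By Proposition \ref{in} (c), $\lambda s(\ell_g)\asymp1$ and $\lambda s(\xi)\le C$.

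\subsection{Crossings without green sites}

The next proof conditions on lowest crossings in the manner of \cite{K86}.

\begin{Lemma}\label{green}
Assume that $\ell_g\le L/10$, and let $Q=[0,R]\times[0,4R]\subset\mathbf Z^2$. The probability that some horizontal $(+)$-crossing of $Q$ is not $(+)$-connected, within distance $R$ of $Q$, to a green site is at most $Ce^{-cR/\ell_g}$.
\end{Lemma}

\begin{proof}
Write $\ell=\ell_g$. We may assume $R\ge K\ell$ with $K$ large.

$1^\circ)$ Call a site $z$ \emph{anchored} if it is green and $(+)$-connected to $\partial S(z,5\ell)$. The number of anchored sites in a square $U$ of $\ell^2$ sites has mean $\asymp\lambda s(\ell)\asymp1$. If two sites $z,z'$ at distance $r\le\ell$ both have such connections, then each has an arm of length $r/5$, and $B(z;4r,5\ell)$ is crossed. By (\ref{rmix}) and Proposition \ref{in} (a), this has probability at most $C\pi_1(r)\pi_1(\ell)$. Since $\sum_{r\le\ell}r\pi_1(r)\le Cs(\ell)$, the second moment is bounded. So $U$ contains an anchored site with probability at least $c$.

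For $U\subset S(u,\ell)$, let $E_{u,U}$ be the event that $U$ contains an anchored site and $B(u;2\ell,4\ell)$ contains a $(+)$-circuit around $u$. It depends only on $S(u,6\ell)$, and $\mathbf P(E_{u,U})\ge c$ by the FKG inequality.

$2^\circ)$ For a horizontal crossing $\gamma$ of $Q$, let $D_\gamma$ be the event that $\gamma$ is the lowest $(+)$-crossing in its own $(+)$-cluster of $Q$. This event depends only on the spins on and below $\gamma$. In the middle third of the strip $[0,R]\times\mathbf Z$ choose at least $cR/\ell$ vertical slabs of width $\ell$, at mutual distances at least $30\ell$. In each slab let $u$ be a highest point of $\gamma$, and let $U$ be the square of the slab directly above $u$. Let $V$ be the part of $S(u,12\ell)$ above $\gamma$, and let $F$ be the event that a $(+)$-path in $V$ joins a green site to a neighbor of $\gamma$.

We have $E_{u,U}\subset F$. Indeed, the circuit meets both $\gamma$ and the arm of the anchored site, and we can follow them from that site until we first hit $\gamma$. Now condition on $D_\gamma$ and on everything outside $V$. Since $\gamma$ carries $+$ spins, the law in $V$ dominates the one induced by the Gibbs measure on $S(u,12\ell)$ with $-$ boundary condition. The event $F$ is increasing, so by (\ref{rmix}) its conditional probability is at least $c$. Hence, given $D_\gamma$, all the events $F$ fail with probability at most $\theta=e^{-cR/\ell}\le1/2$.

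$3^\circ)$ Among the paths $\gamma$ for which $D_\gamma$ occurs, let $X_0$ count those for which all the events $F$ fail, and let $X_1$ count the others. By $2^\circ)$, $\mathbf EX_0\le\theta\,\mathbf E(X_0+X_1)$, so that $\mathbf EX_0\le2\theta\,\mathbf EX_1$.

Each $\gamma$ counted by $X_1$ is joined to an anchored site by a path above $\gamma$. That path cannot meet a higher crossing $\gamma'$ of a different cluster, since its part between $\gamma$ and $\gamma'$ would connect them within $Q$. So different paths $\gamma$ receive different anchored sites, and $\mathbf EX_1\le CR^2\lambda\pi_1(\ell)\le C(R/\ell)^2$. The event in the lemma implies $X_0\ge1$, and the bound follows.
\end{proof}

\subsection{Derivatives in the presence of the ghost field}

\begin{Proposition}\label{ghost}
For $m\ge2$ let $G_m(h,g)=\sum_{n\ge1}n^{m-1}e^{-gn}\mu_h(\#\Cl=n)$. This function is infinitely differentiable in $h\in I\setminus\{h_c\}$, and for $k\ge1$ and $g>0$,
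\[ |\partial_h^kG_m(h,g)|\le Ce^{-g}\,\xi^{-2}s(\xi)^mw(\xi)^k . \]
\end{Proposition}

\begin{proof}
On $\Tn$, let $f$ be the indicator that $y_1=\Og,y_2,\dots,y_m$ lie in one $(+)$-cluster which has no green site. The sum of $\mathbf Ef$ over $y_2,\dots,y_m$ converges to $G_m(h,g)$ as $n\to\infty$. We apply Lemma \ref{russo} to $f$ with the green sites fixed. Fix $j\le k$ and the radii, define $\ell_0$ as before, and let $\mathcal N=\{\nabla_{S_1}\cdots\nabla_{S_j}f\ne0\}$. It suffices to prove
\begin{equation}\label{goal2}
\sum_{x_1,\dots,x_j}\ \sum_{y_2,\dots,y_m}\mathbf P(\mathcal N)\le C\ell_0^C\,e^{-g}\,\xi^{-2}s(\xi)^mw(\xi)^k+o(1),
\end{equation}
where $o(1)$ tends to zero as $n\to\infty$, uniformly in $h$ and in the radii. The limit is then taken as in the proof of Theorem \ref{T1} (i).

$1^\circ)$ By a \emph{variant} of $\omega$ we mean one of the $2^j$ configurations obtained by turning some of the boxes $S_i$ to $-1$. Assume that $\mathcal N$ occurs. Then $f=1$ in some variant, and so $\Og$ is not green. Consider the clusters of $\Og$ in the variants with $f=1$, and let $D$ be their largest diameter. Each box $S_i$ meets or is adjacent to one of these clusters, since otherwise $\nabla_{S_i}f$ would vanish on all variants. So all $x_i$ and $y_i$ are within distance $D+\ell_0$ of $\Og$. They also belong to the set $\mathcal K$, defined as the cluster of $\Og$ when all boxes are turned to $+1$.

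If $\mathcal K$ has a green site within distance $\xi$ of $x_i$, choose a nearest one. Let $z_1,\dots,z_l$, with $l\le j$, be the distinct sites so chosen. Let $\vv$ consist of the marked points $y_i$ and $z_i$ and the plain points $x_i$.

$2^\circ)$ We claim that $\mathcal H(\vv)$ occurs. Each annulus of Section \ref{s:sum} misses the boxes and has points of $\mathcal K$ on both sides, so it has a $(+)$-crossing. Now take an annulus attached to a plain class, with center $x_e$ and outer radius $R'$. The set $\mathcal K\cap S(x_e,R')$ has no green site, for otherwise the site chosen for $x_e$ would belong to the same class. All the $y_i$ lie outside the annulus. If $\mathcal B_4$ failed, then in every variant the part of the cluster of $\Og$ outside $S(x_e,R')$ would not depend on the spins in $S_e$. The rest of that cluster has no green site. Thus $\nabla_{S_e}f$ would vanish on all variants, a contradiction.

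$3^\circ)$ We take a union bound over $l$ and $z_1,\dots,z_l$. The probability that these sites are green and $\Og$ is not is at most $e^{-g}\lambda^l$. Put $\rho_0=K(\xi+\ell_0)$ with $K$ large. By Lemma \ref{sum}, the part $\{D\le\rho_0\}$ of $\mathcal N$ contributes at most
\begin{equation}\label{main}
C\ell_0^C\,e^{-g}\sum_{l\le j}\lambda^l\,\Phi_{j,m+l}(\xi)\le C\ell_0^C\,e^{-g}\,\xi^{-2}s(\xi)^mw(\xi)^k .
\end{equation}
Here we used $\lambda s(\xi)\le C$, and the geometric growth of the terms of $\Phi_{j,m+l}$ for $m\ge2$.

The part $\{D>n/100\}$ has probability at most $2^je^{-gn/100}$, because a cluster of that diameter must avoid the green sites. Its sum over all positions is the term $o(1)$.

$4^\circ)$ There remains the case $\rho/2<D\le\rho\wedge(n/100)$ with $\rho\in\{2\rho_0,4\rho_0,\dots\}$. Here $\diam\vv\le4\rho$. Take a variant with $f=1$ in which the cluster of $\Og$ has diameter $D$. If $h>h_c$ and $\ell_g>L/10$, let $\mathcal S$ be the $(-*)$-circuit which bounds this cluster. Otherwise let $\mathcal S$ be the cluster itself.

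Let $q$ be the number of points of $\vv$, and put $R=\rho/(100q)$. The boxes $S(v,12R)$, $v\in\vv$, are too small to cover $\mathcal S$. Hence $\mathcal S$ crosses $B(u;R,2R)$ for one of a bounded number of points $u\in R\mathbf Z^2\cap S(2\rho)$ with $d(u,\vv)\ge11R$. The variant agrees with $\omega$ on $S(u,10R)$, and this box is at distance larger than $\xi$ from $\vv$.

If $\ell_g\le L/10$, then the event of Lemma \ref{green} occurs for one of the four rectangles covering $B(u;R,2R)$. If $\ell_g>L/10$, then $\xi\asymp L$ and a rare path crosses $B(u;R,2R)$. In both cases we have an event which depends only on $S(u,3R)$, and by (\ref{rmix}) its probability is at most $Ce^{-c\rho/\xi}$. By Lemma \ref{sum}, the contribution of this $\rho$ is at most (\ref{main}) multiplied by $C(1+\rho/\xi)^{2q}e^{-c\rho/\xi}$. Summing over $\rho$ gives (\ref{goal2}).
\end{proof}

\section{Proof of Theorem \ref{T2} and Corollary \ref{Cor}}

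The proof is by analytic continuation in the order of the moment. Related integrals appear in the heuristic scaling theory of cluster numbers \cite{St}. For complex $\tau$ with ${\rm Re}\,\tau>\tau_0:=1-k\zeta/2$, put
\[ \phi_h(\tau)=\frac{M_{\tau-1}^{(k)}(h)}{L^{-2}s(L)^\tau w(L)^k}. \]
By Proposition \ref{in} (d), the ratio in (\ref{ratio}) is of order $|\phi_h(t+1)|$.

\begin{Lemma}\label{normal}
The functions $\phi_h$, $h\in I\setminus\{h_c\}$, are well defined and holomorphic in $\{{\rm Re}\,\tau>\tau_0\}$. They are uniformly bounded on its compact subsets.
\end{Lemma}

\begin{proof}
Let $b={\rm Re}\,\tau$, and take an integer $m>\max\{b,1\}$. By Fubini's theorem,
\[ M_{\tau-1}(h)=\frac1{\Gamma(m-\tau)}\int_0^\infty g^{m-1-\tau}G_m(h,g)\,dg . \]
Proposition \ref{ghost} allows us to differentiate in $h$ under the integral sign, and the result is holomorphic in $\tau$. It remains to bound
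\[ \int_0^\infty g^{m-1-b}e^{-g}\,\xi^{-2}s(\xi)^mw(\xi)^k\,dg . \]
For $g\ge1$ the length $\xi$ is bounded, so this range contributes $O(1)$. For $g\le1$ we have $g\asymp1/s(\ell_g)$. The values $g\le1$ with $\ell_g\ge L$ satisfy $g\le C/s(L)$, and they contribute at most $CL^{-2}s(L)^bw(L)^k$. Those with $\ell\le\ell_g<2\ell$, for a dyadic $\ell\le L$, contribute at most $C\ell^{-2}s(\ell)^bw(\ell)^k$. These terms grow geometrically in $\ell$, because $-2+2\min\{b,0\}+k\zeta>0$. So the total is at most $CL^{-2}s(L)^bw(L)^k$, locally uniformly in $\tau$.
\end{proof}

\begin{Lemma}\label{anchor}
On either side of $h_c$, $\ \limsup_{h\to h_c}|\phi_h(3)|>0$.
\end{Lemma}

\begin{proof}
Write $\epsilon=|h-h_c|$ and $U(\epsilon)=L^{-2}s(L)^3$. By Proposition \ref{in} (c), (d), for $\epsilon\le\epsilon'$ the ratio of the two correlation lengths is at least $c(\epsilon'/\epsilon)^{1/2}$. Hence $U(\epsilon')\le C(\epsilon/\epsilon')^{1/2}U(\epsilon)$. So if $M_2^{(i)}=o(U(\epsilon)\epsilon^{-i})$ for some $i\ge1$, then integrating from the endpoint of $I$ gives $M_2^{(i-1)}=o(U(\epsilon)\epsilon^{-i+1})$. If the lemma were false, we could start from $i=k$ and arrive at $M_2=o(U)$. This contradicts Proposition \ref{in} (f).
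\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The finiteness in (\ref{ratio}) follows from Lemma \ref{normal}. By Lemma \ref{anchor}, choose $h_i\to h_c$ on the given side with $|\phi_{h_i}(3)|\ge c$. By Montel's theorem we may assume that $\phi_{h_i}$ converges locally uniformly to a holomorphic function $\phi$. Since $\phi(3)\ne0$, the zeros of $\phi$ have no accumulation point in $\{{\rm Re}\,\tau>\tau_0\}$. Whenever $\phi(t+1)\ne0$, the $\limsup$ in (\ref{ratio}) is positive.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Take $\zeta=1/\nu$, so that $\tau_0<0$, and keep $h_i$ and $\phi$ as above. The quantity $Y_p(h)=\kappa_{[p]}^{(k)}(h)/(L^{-2}w(L)^k)$ is the $p$-th derivative of $s(L)^\tau\phi_h(\tau)$ at $\tau=0$. By Lemma \ref{normal}, $|Y_p(h)|\le C_p(1+\log L)^p$. Choose $p_0$ with $\phi^{(p_0)}(0)\ne0$. By Leibniz's rule,
\[ \phi_h^{(p_0)}(0)=\sum_{p=0}^{p_0}\binom{p_0}p\bigl(-\log s(L)\bigr)^{p_0-p}\,Y_p(h). \]
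So some $p\le p_0$ satisfies $|Y_p(h_i)|\ge c(\log L(h_i))^{-p_0}$ for infinitely many $i$. Under (P4), $L^{-2}w(L)^k\asymp|h-h_c|^{2\nu-k}$ and $\log L\asymp-\log|h-h_c|$. The corollary follows.
\end{proof}

\section{Proof of Theorem \ref{T3}}

The upper bound is contained in Proposition \ref{torus}. For the lower bound, take $m\le n<n'\le2m$ with $n'-n\ge\eta m$, and put
\[ H(h)=m^2\bigl(\kappa_n(h)-\kappa_{n'}(h)\bigr),\qquad J=m^2(n^{-2}-n'^{-2})\ge\eta/4 . \]
We shall show that $H$ is close to a step function of height $J$.

$1^\circ)$ First let $h=h_\pm$ be an endpoint of $I$. By (\ref{rmix}), the clusters of diameter at most $m/16$ contribute the same amount to $\kappa_n$ and to $\kappa_{n'}$, up to $O(e^{-cm})$. By Proposition \ref{in} (e), outside an event of probability $O(e^{-cm})$ no rare path has diameter $m/1000$ or more. At $h_-$ there is then no cluster of diameter larger than $m/16$. At $h_+$ there is exactly one. Indeed, every rectangle with sides between $m/1000$ and $m/100$ has $(+)$-crossings in both directions, and these link up into a single net meeting every such cluster. Hence $H(h_-)\to0$ and $H(h_+)-J\to0$ as $m\to\infty$, uniformly in $n$ and $n'$.

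$2^\circ)$ Next let $L\le m$. By (\ref{step}),
\[ \kappa_n'(h)=\sum_{r\ge0}\mu_h^n[\psi_{\Og,r}\nabla_{S(r)}N]. \]
The terms with $r>m/100$ sum to $O(e^{-cm})$. For smaller $r$, the local function $\psi_{\Og,r}$ is the same on both tori. By Lemma \ref{add}, unless $\mathcal B_4(\Og;r+1,m/8)$ occurs, $\nabla_{S(r)}N$ is unchanged when all spins outside $S(m/8)$ are turned to $-1$. The resulting local function is again the same on both tori. Looking separately at $B(\Og;r+1,L/100)$ and $B(\Og;m/16,m/8)$, we bound the probability of this four-arm event by $C(r+1)^2\pi_4(L)e^{-cm/L}$. With (\ref{rmix}), (\ref{psi}) and Proposition \ref{in} (d), we get
\[ |H'(h)|\le Cm^2\pi_4(L)e^{-cm/L}+Ce^{-cm}\le C|h-h_c|^{-1}e^{-c'm/L}. \]

If $|h-h_c|=u/w(m)$ with $u$ large, then $m/L\ge c\sqrt u\ge1$ by Proposition \ref{in} (c), (d). Integrating from $h_\pm$, we obtain for $|h-h_c|\ge u_0/w(m)$ that
\[ \bigl|H(h)-J1_{\{h>h_c\}}\bigr|\le o(1)+C\int_{u_0}^\infty e^{-c\sqrt u}\,\frac{du}u\le2^{-k-1}J, \]
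provided $u_0=u_0(\eta)$ and then $m$ are large.

$3^\circ)$ Form the $k$-th finite difference of $H$ at the points $h_c+(2i-1)u_0/w(m)$, $0\le i\le k$. Only the first of them is below $h_c$, so this difference is at least $J/2$ in absolute value. By the mean value theorem, $\max_I|H^{(k)}|\ge(J/2)(w(m)/2u_0)^k$. Thus
\[ \Lambda_k(n)+\Lambda_k(n')\ge c(\eta)\,m^{-2}w(m)^k . \]
Since $w(n)\asymp w(m)$ on $[m,2m]$, the lower bound of the theorem, with a small enough constant, cannot fail at two values $n,n'$ which differ by $\eta m$ or more. \qed

\end{document}
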